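\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\osc}{\operatorname{osc}}

\title[Data assimilation from one passive tracer]
{Continuous Data Assimilation from a Single Passive Tracer:
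Mixing Removes the Invisible Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that images of one passive tracer suffice to recover an incompressible
flow by nudging. The flow is a stationary solution of the randomly forced
two-dimensional Navier--Stokes equations, at any viscosity, or of their
three-dimensional hyperviscous version. The tracer has small diffusivity and an
arbitrary nonconstant steady source. Synchronization holds almost surely, from
every initial guess and at any prescribed exponential rate, with a gain
independent of the diffusivity. At positive diffusivity, finitely many Fourier
modes of the tracer are enough. The obstacle is that a tracer reveals only the
velocity component normal to its level sets, so the observation always has an
infinite-dimensional solenoidal kernel. We show that this kernel disappears in the
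zero-diffusivity stationary state, which has no square-integrable derivative along
any nonzero solenoidal field of finite dissipation. In two dimensions the proof
applies to every stationary ergodic flow that mixes exponentially, uniformly in the
diffusivity, provided the source is not a Lagrangian coboundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in continuous data assimilation is to decide how little of a flow
must be measured in order to recover all of it. Azouani, Olson, and Titi
\cite{AOT} proved that nudging by coarse velocity data synchronizes the
two-dimensional Navier--Stokes equations, and Farhat, Lunasin, and Titi \cite{FLT}
reduced the data to one Cartesian component. Gantumur \cite{G} recently allowed a
projection \(u\cdot m\) onto a variable direction \(m(x)\). He obtained
synchronization when no solenoidal field is orthogonal to \(m\), the
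\emph{kernel-free} case. In the opposite, \emph{resonant}, case he obtained it
when the curves orthogonal to \(m\) can be straightened on a finite cover and a
geometric defect is small compared with the viscosity.

In practice, a common source of projectional data is an image of something carried
by the fluid, such as a dye or a chemical. Its concentration solves
\begin{equation}\label{eq:tracer}
  \theta_t+u\cdot\nabla\theta=\kappa\Delta\theta+S(x),
\end{equation}
so that watching \(\theta\) amounts to measuring \(u\cdot\nabla\theta\). Whether
this determines \(u\) is an old question in oceanography \cite{W}, in experimental
fluid mechanics \cite{DSS}, and in computer vision \cite{HS}, where the loss of the
tangential velocity is called the aperture problem. We study the projectional
nudging scheme whose direction is \(\nabla\theta\). If \(v\) is the nudged flow,
the error \(e=v-u\) satisfies, in two dimensions,
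\[
  \frac12\frac{d}{dt}|e|^2+\nu|\nabla e|^2+\mu|e\cdot\nabla\theta|^2
  =-\int(e\cdot\nabla u)\cdot e\,dx,
\]
where \(|\cdot|\) is the \(L^2\) norm and \(\mu\) is the gain.

This observation is resonant at every instant. All fields \(\nabla^\perp F(\theta)\)
are invisible in two dimensions, and all fields \(\nabla\theta\times\nabla\varphi\)
are invisible in three. The direction also depends on time, is singular at critical
points, and is far from constant. Neither mechanism of \cite{G} applies.

We prove that nudging converges nonetheless. Consider the two-dimensional
Navier--Stokes equations, or the three-dimensional hyperviscous equations, with any
viscosity and a nondegenerate random force. Let \(S\) be any nonconstant \(C^1\)
source. For every rate \(\lambda\) there are \(\kappa_0\) and \(\mu_0\) such that
\[
  \limsup_{t\to\infty}\frac1t\log|v(t)-u(t)|\le-\lambda
  \qquad\text{almost surely}
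\]
whenever \(0\le\kappa\le\kappa_0\) and \(\mu\ge\mu_0\)
(Theorem~\ref{thm:exact}). For \(\kappa>0\), the same holds for a scheme that sees
only finitely many Fourier modes of \(\theta\) (Theorem~\ref{thm:coarse}). If the
force is unknown, the velocity can still be recovered to any given accuracy, with
high probability, from a number of modes independent of the small diffusivity
(Theorem~\ref{thm:static}). No velocity is measured anywhere.

Earlier rigorous results remove the kernel by supplying more information. Sharma,
Rypina, Musgrave, and Haller \cite{SRMH} integrate along the contours of a planar
tracer, starting from velocity data on a transversal curve. Burman, Gillissen, and
Oksanen \cite{BGO} prove uniqueness and conditional stability in a two-dimensional
channel, where a wall crossed by the contours serves as that curve. Borggaard,
Glatt-Holtz, and Krometis \cite{BGK} identify steady flows on \(\T^2\) from two
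tracers with independent gradients, and show by examples that one tracer can fail.
To our knowledge, the theorems below are the first convergence results for nudging
by a single passive tracer.

The additional information here comes from the stirring itself. As
\(\kappa\to0\), the statistically stationary tracer converges to a distribution
\(\Theta\). Our main step is to show that \emph{\(\Theta\) is almost surely
kernel-free} (Theorems~\ref{thm:2d} and \ref{thm:3d}). The invisible currents of the
true tracer are therefore driven to small scales, where viscosity destroys them.

To prove this, we transport currents that are invisible at different times to one
common time. If they spanned \(\R^d\) on a set of positive measure, then \(\Theta\)
would have point values there, and \(S\) would be a coboundary along particle paths.
So they span a proper subspace. In two dimensions this makes their stream functions
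constant on a common material curve, which is impossible once mixing has made that
curve nearly dense. In three dimensions it produces a continuous invariant line
field, which we exclude by a coupling and degree argument.

We rely on the mixing theorems of Bedrossian, Blumenthal, and Punshon-Smith
\cite{BBPS1,BBPS2}. Rough stationary tracers were constructed in \cite{BBPS3} for
white-in-time sources, and by Liss and Mattingly \cite{LM} for deterministic sources
in an explicit flow. The principle that a dynamically defined series is rough unless
a coboundary equation can be solved is familiar in one-dimensional dynamics; see
\cite{dLS,GS}. The two-dimensional step is a relative of Hopf's ergodicity argument,
and the three-dimensional step is in the spirit of Furstenberg's criterion. The
passage from injectivity to observability by compactness follows \cite{G}.

The results have limits. The thresholds \(\kappa_0\) and \(\mu_0\) are not explicit.
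Exact synchronization assumes, as usual in nudging, that the force is known. The
three-dimensional theorem needs hyperviscosity. For deterministic forces the
two-dimensional theorem is conditional on hypotheses (M) and (N) below.

Section~\ref{sec:setting} describes the flows and the two schemes.
Section~\ref{sec:values} connects invisible currents with point values.
Sections~\ref{sec:2d} and \ref{sec:3d} prove kernel-freeness in two and three
dimensions. Sections~\ref{sec:exact} and \ref{sec:coarse} treat exact and coarse
observations, and Section~\ref{sec:remarks} lists open questions.
Appendix~\ref{sec:app} checks the hypotheses for the randomly forced equations.

\section{Preliminaries and tracer observations}\label{sec:setting}

\subsection{Periodic functional setting}

Let \(\T^d=(\R/2\pi\Z)^d\) with \(d\in\{2,3\}\), and let \(\Leb\) be normalized
Lebesgue measure. Let \(H\) be the space of mean-zero solenoidal \(L^2\) fields,
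\(P_\sigma\) the orthogonal projection onto \(H\), and
\(B(u,v)=P_\sigma(u\cdot\nabla v)\). Fix \(\nu,\nu'>0\) and put
\[
\begin{array}{llll}
  \mathcal A=-\nu\Delta, & V=H\cap H^1, & \|e\|_V=|\nabla e| & \text{if }d=2,\\[2pt]
  \mathcal A=\nu\Delta^2-\nu'\Delta, & V=H\cap H^2, & \|e\|_V=|\Delta e|
  & \text{if }d=3.
\end{array}
\]
In both cases \((\mathcal Ae,e)\ge\nu\|e\|_V^2\) and
\(|e|\le|\nabla e|\le\|e\|_V\). For \(R\ge1\), the set
\[
  E_R:=\{e\in V:\ |e|=1,\ \|e\|_V\le R\}
\]
is weakly compact in \(H^1\). We write \(P_n\) for the Fourier projection onto
\(|k|\le n\), and \(P_n^\perp=I-P_n\).

For \(\Xi\in H^{-1}\) and a solenoidal field \(e\in H^1\), define
\begin{equation}\label{eq:pairing}
  \langle e\cdot\nabla\Xi,\varphi\rangle
  :=-\langle\Xi,e\cdot\nabla\varphi\rangle,
  \qquad\varphi\in C^2(\T^d).
\end{equation}
This pairing is continuous when \(e\) converges weakly in \(H^1\) and \(\Xi\)
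converges strongly in \(H^{-1}\). Moreover,
\begin{equation}\label{eq:Pn}
  |P_n(e\cdot\nabla\Xi)|\le C_n\|e\|_{H^1}\|\Xi\|_{H^{-1}}.
\end{equation}

\subsection{Reference solution}\label{ss:reference}

The reference velocity is a statistically stationary solution of
\begin{equation}\label{eq:NSE}
  u_t+\mathcal Au+B(u,u)=f.
\end{equation}
This means that \(u(t,\omega)=u(0,\tau_t\omega)\), where \((\tau_t)_{t\in\R}\) is an
ergodic measure-preserving flow on a probability space \((\Omega,\PP)\). We assume
that the paths lie in \(C(\R;C^2\cap H)\) and that
\[
  \Lambda:=\|\nabla u(0)\|_{L^\infty}\quad\text{satisfies}\quad\E\Lambda^2<\infty.
\]
The source \(S\) and the initial tracer \(\theta_0\) belong to \(C^1(\T^d)\). Their
means do not affect \(\nabla\theta\), and we take both means to be zero.

Let \(X_t\) be the flow of \(u\) with \(X_0=\mathrm{id}\). It is a volume-preserving
\(C^2\) diffeomorphism. Let \(T^\kappa_{s,t}\) be the solution operator of
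\(g_t+u\cdot\nabla g=\kappa\Delta g\), and set
\[
  I_t(\omega,x):=\int_0^tS(X_s(x))\,ds.
\]
We use two hypotheses: uniform mixing, and that \(S\) is not a coboundary.

\begin{itemize}
\item[(M)] There are \(\gamma>0\), \(\kappa_1\in(0,1]\), and random variables
\(D_\kappa\) with \(\sup_{0\le\kappa\le\kappa_1}\E D_\kappa<\infty\) such that, almost
surely,
\[
  \|T^\kappa_{0,t}g\|_{H^{-1}}\le D_\kappa e^{-\gamma t}\|g\|_{H^1}
  \qquad\text{for all \(t\ge0\) and all mean-zero \(g\in H^1\)}.
\]
\item[(N)] The sequence \((I_j)_{j\ge1}\) is not bounded in probability on
\((\Omega\times\T^d,\PP\otimes\Leb)\).
\end{itemize}

The main example is \(f=Q\dot W\). Here \(W\) is a cylindrical Wiener process on
\(H\), and \(Q\) is diagonal in the real Fourier basis, with eigenvalues comparable
to \(|k|^{-\alpha}\) for some \(\alpha>5d/2\). Fix
\(\sigma\in(\alpha-2(d-1),\alpha-d/2)\) with \(\sigma>d/2+3\), and put
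\(\HH=H\cap H^\sigma\subset C^3\). Then \eqref{eq:NSE} defines a Feller Markov
process on \(\HH\), with transition kernel \(p_t\) and a unique stationary measure
\(\pi\) \cite[Proposition~1.1]{BBPS2}. We call its two-sided stationary version,
realized on path space, the \emph{stochastic flow}. A subscript \(w\) on \(\PP\) or
\(\E\) means that \(u(0)=w\).

We need four facts about it. Theorem numbers refer to the arXiv versions. In the
first two, \(\Upsilon:\HH\to[1,\infty)\) is the Lyapunov function of
\cite[Lemma~2.9]{BBPS1}, which is \(\pi\)-integrable and bounded on bounded sets.

\begin{itemize}
\item[(S1)] The estimate in (M) holds with \(\E_wD_\kappa\le C\Upsilon(w)\),
uniformly in \(\kappa\in[0,\kappa_1]\) \cite[Theorem~1.2]{BBPS2}.

\item[(S2)] From every initial point, the law of the Markov process
\((u(t),X_t(x))\) converges to \(\pi\otimes\Leb\) in total variation. Also, for
some \(\gamma'>0\),
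\[
  \int_{\T^d}\bigl|\E_wS(X_t(x))\bigr|\,dx\le Ce^{-\gamma't}\Upsilon(w).
\]
These are \cite[Theorem~2.2]{BBPS1} and \cite[Theorem~2.1]{BBPS2}, applied to
observables that ignore the second particle.

\item[(S3)] For \(t>0\), the map \(w\mapsto p_t(w,\cdot)\) is continuous in total
variation. Indeed, \(p_{t/2}\) is strong Feller \cite[Proposition~2.6]{BBPS1}, and
a product of two strong Feller kernels has this property \cite[Chapter~IX]{DM}.

\item[(S4)] The solution in \(C([0,1];\HH)\) depends continuously on its initial
value, and the support of its law under \(\PP_w\) consists of all paths starting
at \(w\).
\end{itemize}

Fact (S4) is the standard support property of nondegenerate additive noise. The mild
solution is a continuous function of \(w\) and of the stochastic convolution. The
latter is Gaussian, with full support among paths vanishing at time zero. Every path
starting at \(w\) is the mild solution for some value of the convolution.

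\begin{proposition}\label{prop:stochastic}
The stochastic flow satisfies the standing assumptions and \textup{(M)}, and it
satisfies \textup{(N)} for every \(S\ne0\).
\end{proposition}

The proof is in Appendix~\ref{sec:app}.

\begin{definition}\label{def:admissible}
The pair \((u,S)\) is \emph{admissible} if either \(d=2\) and (M), (N) hold, or
\(d=3\), \(u\) is the stochastic flow, and \(S\neq0\).
\end{definition}

Thus the stochastic flow with any \(S\neq0\) is admissible in both dimensions.
Hypotheses (M) and (N) are in force from here through Section~\ref{sec:coarse}.

\subsection{The stationary tracer}

For \(0\le\kappa\le\kappa_1\), define
\[
  \Theta^\kappa(\omega):=\int_{-\infty}^0T^\kappa_{s,0}S\,ds,
  \qquad\Theta:=\Theta^0.
\]
By (M) and stationarity,
\begin{equation}\label{eq:decay}
  \E\|T^\kappa_{s,0}S\|_{H^{-1}}\le Ce^{\gamma s},\qquad s\le0.
\end{equation}
The integral therefore converges absolutely in \(H^{-1}\) almost surely, and
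\(t\mapsto\Theta^\kappa(\tau_t\omega)\) is a stationary solution of
\eqref{eq:tracer}.

\begin{lemma}\label{lem:stationary}
The following statements hold.
\begin{enumerate}
\item[(a)] \(\E\|\Theta^\kappa-\Theta\|_{H^{-1}}\to0\) as \(\kappa\to0\), and
\(\sup_\kappa\E\|P_N^\perp\Theta^\kappa\|_{H^{-1}}\to0\) as \(N\to\infty\).
\item[(b)] For each \(\kappa\), almost surely,
\(\|\theta(t)-\Theta^\kappa(\tau_t\omega)\|_{H^{-1}}\to0\) as \(t\to\infty\) for
every \(\theta_0\).
\item[(c)] Almost surely,
\(\Theta(\tau_t\omega)\circ X_t=\Theta(\omega)+I_t\) for all \(t\ge0\).
\item[(d)] Almost surely, there is \(K<\infty\) such that
\begin{equation}\label{eq:almost-bounded}
  |\langle\Theta,w\rangle|\le K\|w\|_{L^1}^{3/4}\|w\|_{H^1}^{1/4},
  \qquad w\in H^1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(u\) is Lipschitz in space, \(T^\kappa_{s,0}S\to T^0_{s,0}S\) in \(L^2\) for
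fixed \(s\). Also \(|T^\kappa_{s,0}S|\le|S|\), so
\(\|P_N^\perp T^\kappa_{s,0}S\|_{H^{-1}}\le|S|/N\). Dominated convergence and
\eqref{eq:decay} give (a).

The difference in (b) is
\(T^\kappa_{0,t}\theta_0-\int_{-\infty}^0T^\kappa_{s,t}S\,ds\). Its norm is at most
\[
  e^{-\gamma t}\Bigl(D_\kappa(\omega)\|\theta_0\|_{H^1}
  +\|S\|_{H^1}\int_{-\infty}^0D_\kappa(\tau_s\omega)e^{\gamma s}\,ds\Bigr),
\]
and the last integral has finite mean. Part (c) follows by integrating the identity
\((T^0_{s,t}S)\circ X_t=S\circ X_s\) over \(s\le t\).

For (d), put \(m(s)=\|T^0_{s,0}S\|_{H^{-1}}\). Then
\(|\langle T^0_{s,0}S,w\rangle|\) is bounded both by
\(\|S\|_{L^\infty}\|w\|_{L^1}\) and by \(m(s)\|w\|_{H^1}\). We may therefore take
\(K=\|S\|_{L^\infty}^{3/4}\int_{-\infty}^0m(s)^{1/4}ds\), which has finite mean by
\eqref{eq:decay}.
\end{proof}

\subsection{Exact and coarse tracer nudging}

The exact scheme adds to \eqref{eq:NSE} a gradient descent on the squared residual
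of \eqref{eq:tracer}, which is the data term of optical flow \cite{HS}:
\begin{equation}\label{eq:exact}
  v_t+\mathcal Av+B(v,v)
  =f-\mu P_\sigma\bigl[(\theta_t+v\cdot\nabla\theta-\kappa\Delta\theta-S)
  \nabla\theta\bigr].
\end{equation}

The coarse scheme is defined for \(\kappa>0\) and \(N\ge2n\). It sees only
\(P_N\theta\), and simulates the missing modes with an auxiliary tracer
\(\vartheta\):
\begin{equation}\label{eq:coarse}
\begin{aligned}
  v_t+\mathcal Av+B(v,v)&=f-\mu P_\sigma(\rho\,\nabla P_N\theta),\\
  \vartheta_t+v\cdot\nabla\vartheta
  &=\kappa\Delta\vartheta+S-\kappa N^2P_N(\vartheta-\theta),\\
  \rho&:=(\partial_t-\kappa\Delta)P_n\theta-P_nS
  +P_n\bigl[v\cdot\nabla(P_N\theta+P_N^\perp\vartheta)\bigr].
\end{aligned}
\end{equation}

\subsection{Error identities and well-posedness}

Put \(e=v-u\) and \(\zeta=\vartheta-\theta\). The force cancels from the equation
for \(e\), so both schemes are solved path by path. The residual in
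\eqref{eq:exact} equals \(e\cdot\nabla\theta\), and testing with \(e\) gives
\begin{equation}\label{eq:exact-error}
  \frac12\frac{d}{dt}|e|^2+\nu\|e\|_V^2+\mu|e\cdot\nabla\theta|^2
  \le\Lambda(\tau_t\omega)|e|^2.
\end{equation}
For \eqref{eq:coarse} we have
\(\rho=P_n(e\cdot\nabla\theta)+P_n(v\cdot\nabla P_N^\perp\zeta)\), and
\begin{align}
  \frac12\frac{d}{dt}|e|^2+\nu\|e\|_V^2
  +\mu\bigl(\rho,P_n(e\cdot\nabla P_N\theta)\bigr)
  &\le\Lambda(\tau_t\omega)|e|^2,\label{eq:coarse-error}\\
  \frac12\frac{d}{dt}|\zeta|^2+\kappa|\nabla\zeta|^2+\kappa N^2|P_N\zeta|^2
  &=(\theta e,\nabla\zeta),\label{eq:zeta}\\
  \frac12\frac{d}{dt}|\vartheta|^2+\kappa N^2|\vartheta|^2
  &\le\bigl(|S|+\kappa N^2|\theta|\bigr)|\vartheta|.\label{eq:vartheta}
\end{align}

For \(v_0\in H\) and \(\vartheta_0\in L^2\), each scheme has a unique global solution
with \(e\in C([0,\infty);H)\cap L^2_{\rm loc}(V)\) and
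\(\vartheta\in C([0,\infty);L^2)\cap L^2_{\rm loc}(H^1)\), and this solution obeys
the relations above. Indeed, \(\|\nabla\theta\|_{L^\infty}\) is locally bounded in
time, so the exact feedback is a bounded operator. The coarse feedback is locally
Lipschitz in \((v,\vartheta)\in L^2\times L^2\). It grows at most linearly in \(v\),
because \eqref{eq:vartheta} bounds \(\vartheta\) independently of \(v\). The usual
Galerkin and uniqueness arguments then apply, with Ladyzhenskaya's inequality for
\(d=2\) and Agmon's inequality for \(d=3\); compare \cite[Appendix~A]{G}.

\section{Invisible currents and point values}\label{sec:values}

\subsection{An invariant space of currents}

Because of the source, the flow does not preserve the kernel of
\(e\mapsto e\cdot\nabla\Theta\). It does preserve a larger space. Let
\(\mathcal W\) consist of all solenoidal fields in \(H^1\) if \(d=2\), and in
\(W^{1,4}\subset C^0\) if \(d=3\). Then \(V\subset\mathcal W\). Define
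\[
  \K(\omega):=\{e\in\mathcal W:\ e\cdot\nabla\Theta(\omega)\in L^2\}.
\]
For a volume-preserving \(C^2\) diffeomorphism \(X\), the pullback
\(X^*e=(DX)^{-1}e\circ X\) is a bijection of \(\mathcal W\). By \eqref{eq:pairing}
and Lemma~\ref{lem:stationary}(c),
\[
  (X_t^*e)\cdot\nabla\Theta(\omega)
  =\bigl(e\cdot\nabla\Theta(\tau_t\omega)\bigr)\circ X_t-(X_t^*e)\cdot\nabla I_t.
\]
The last term is in \(L^2\), since \(I_t\in C^1\). Hence
\begin{equation}\label{eq:invariance}
  X_t^*\K(\tau_t\omega)=\K(\omega).
\end{equation}

\subsection{Point values}

We use a uniform version of \L ojasiewicz's value of a distribution at a point
\cite{Lo}. For small \(r>0\), let \(\mathcal T_r(x)\) be the set of \(w\in C^2\)
supported in the ball \(B_r(x)\) with
\(\|\nabla^jw\|_{L^\infty}\le r^{-d-j}\) for \(j=0,1,2\).

\begin{definition}
A distribution \(\Xi\in H^{-1}\) \emph{has the value \(\chi\) at \(x\)} if
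\[
  \sup_{w\in\mathcal T_r(x)}\Bigl|\langle\Xi,w\rangle-\chi\int w\Bigr|
  \longrightarrow0\qquad\text{as }r\to0.
\]
\end{definition}

A continuous function has its ordinary values. Composition with a volume-preserving
\(C^2\) diffeomorphism \(X\) maps \(\mathcal T_r(X(x))\) into
\(C\mathcal T_{Cr}(x)\). So \(\Xi\) has the value \(\chi\) at \(X(x)\) exactly when
\(\Xi\circ X\) has that value at \(x\).

\begin{lemma}\label{lem:no-values}
Almost surely, the set of points at which \(\Theta\) has a value is Lebesgue null.
\end{lemma}

\begin{proof}
Call this set \(G_\omega\), and call the value \(\chi(\omega,x)\). Both are jointly
measurable, since the definition can be checked with dyadic \(r\) and countably many
test functions. Lemma~\ref{lem:stationary}(c) gives
\begin{equation}\label{eq:coboundary}
  G_{\tau_t\omega}=X_t(G_\omega),\qquad
  \chi(\tau_t\omega,X_t(x))-\chi(\omega,x)=I_t(\omega,x)
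  \quad\text{for }x\in G_\omega.
\end{equation}
Put \(g(\omega)=\mathbf 1_{G_\omega}-\Leb(G_\omega)\), so that
\(g(\tau_t\omega)=T^0_{0,t}g(\omega)\). By (M) and the density of \(H^1\) in
\(L^2\), this tends to zero in \(H^{-1}\) almost surely. Its law does not depend on
\(t\), so \(g=0\). Thus \(G_\omega\) is null or conull, and by ergodicity the same
alternative holds for almost every \(\omega\).

Suppose it is conull. The map \((\omega,x)\mapsto(\tau_j\omega,X_j(x))\) preserves
\(\PP\otimes\Leb\). So \eqref{eq:coboundary} writes \(I_j\) as a difference of two
random variables, each with the law of \(\chi\). This contradicts (N).
\end{proof}

The next lemma is deterministic. Its content is that \(d\) directional derivatives
control a distribution, even though the directions have only Sobolev regularity.

\begin{lemma}\label{lem:values}
Let \(\Xi\) satisfy \eqref{eq:almost-bounded}. Let \(e_1,\dots,e_d\in H^1\) be
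solenoidal, with \(g_i:=e_i\cdot\nabla\Xi\in L^2\). Then \(\Xi\) has a value at
almost every point where \(e_1,\dots,e_d\) are linearly independent.
\end{lemma}

\begin{proof}
Almost every \(x\) is a Lebesgue point of each \(e_i\) at which the maximal
functions of \(|\nabla e_i|^2\) and \(|g_i|\) are finite. Fix such a point at which
the vectors \(a_i=e_i(x)\) are independent. Constants below may depend on \(x\). For
small \(r\),
\begin{equation}\label{eq:lebesgue}
  \int_{B_r(x)}\bigl(|\nabla e_i|^2+|g_i|\bigr)\le Cr^d,
  \qquad
  \int_{B_r(x)}|e_i-a_i|^2\le Cr^{d+2}.
\end{equation}
The second bound follows from the first by Poincar\'e's inequality on dyadic balls.

Let \(w\in\mathcal T_r(x)\) have zero integral. Then \(w=\nabla\cdot F\) for a
\(C^2\) field \(F\) supported in the cube \(x+[-r,r]^d\), with
\(\|\nabla^jF\|_{L^\infty}\le Cr^{1-d-j}\) for \(j\le2\). To construct \(F\), take a
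bump \(\beta_r(y_1)\) of integral one at scale \(r\). Let \(F_1\) be the primitive
in \(y_1\) of \(w-\beta_r\int w\,dy_1\), and repeat with \(\int w\,dy_1\) in the
remaining variables.

Write \(F=\sum_i\varphi_ia_i\). The functions \(\varphi_i\) obey the same bounds as
\(F\), and \(w=\sum_ia_i\cdot\nabla\varphi_i\). With
\(h_i=(a_i-e_i)\cdot\nabla\varphi_i\), we get
\[
  \langle\Xi,w\rangle=\sum_i\langle\Xi,h_i\rangle-\sum_i\int g_i\varphi_i.
\]
By \eqref{eq:lebesgue}, the last integrals are \(O(r)\), while
\(\|h_i\|_{L^1}\le Cr\) and \(\|h_i\|_{H^1}\le Cr^{-d/2}\). Hence
\eqref{eq:almost-bounded} gives
\begin{equation}\label{eq:small}
  |\langle\Xi,w\rangle|\le Cr^{3/4-d/8}+Cr\le Cr^{3/8}.
\end{equation}

Let \(\eta_r\) be a standard mollifier at scale \(r\), centered at \(x\). For
\(r/2\le r'\le r\), we may apply \eqref{eq:small} to a fixed multiple of
\(\eta_r-\eta_{r'}\). Summing over dyadic scales shows that
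\(\langle\Xi,\eta_r\rangle\) has a limit \(\chi\). For general
\(w\in\mathcal T_r(x)\), apply \eqref{eq:small} to a fixed multiple of
\(w-(\int w)\eta_r\). This shows that \(\chi\) is the value of \(\Xi\) at \(x\).
\end{proof}

Lemmas~\ref{lem:stationary}(d), \ref{lem:no-values}, and \ref{lem:values} together
give the following.

\begin{proposition}\label{prop:rank}
Almost surely, any \(d\) elements of \(\K(\omega)\) are linearly dependent at almost
every point of \(\T^d\).
\end{proposition}

\section{Kernel-freeness in two dimensions}\label{sec:2d}

We show that a map which mixes well cannot carry one large-scale current to a field
parallel to another.

\begin{lemma}[Mixing forces transversality]\label{lem:transversal}
For every \(R\ge1\) there is \(\delta>0\) with the following property. Let \(X\) be
an area-preserving \(C^1\) diffeomorphism of \(\T^2\) such that \(X(B)\) meets
\(B'\) for all balls \(B,B'\) of radius \(\delta\). Then
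\[
  \int_{\T^2}\bigl|\det(e,X^*e')\bigr|\,dx\ge\frac1{8\pi^2R^2}
  \qquad\text{for all }e,e'\in E_R.
\]
\end{lemma}

\begin{proof}
Normalized Fourier truncations of an element of \(E_R\) stay in \(E_R\), and for
fixed \(X\) the integral is continuous in \(e,e'\in L^2\). So we may assume that
\(e=\nabla^\perp\psi\) and \(e'=\nabla^\perp\psi'\) are smooth. With
\(\phi=\psi'\circ X\), the integrand is \(|\nabla^\perp\psi\cdot\nabla\phi|\).

Since \(|\Delta\psi|\le R\), we have
\[
  1=-(\psi,\Delta\psi)\le\tfrac12\osc\psi\,\|\Delta\psi\|_{L^1}\le\pi R\osc\psi.
\]
Thus \(\osc\psi\ge4a\), where \(a=1/(4\pi R)\), and likewise for \(\psi'\). By
Sobolev embedding, both functions have modulus of continuity
\(\varpi(s)=CRs^{1/2}\). Put \(J_0=(1+R)/a\), and choose \(\delta\) with
\(J_0\varpi(\delta)\le a\). In particular \(\varpi(\delta)<a\).

For a regular value \(c\), the level set \(\Gamma_c=\{\psi=c\}\) consists of finitely
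many closed curves, say \(J(c)\). A contractible one has total absolute curvature at
least \(2\pi\), and a noncontractible one has length at least \(2\pi\). The curvature
is pointwise at most \(|\nabla^2\psi|/|\nabla\psi|\). Sard's theorem and the coarea
formula give
\[
  \int J(c)\,dc
  \le\frac1{2\pi}\bigl(\|\nabla\psi\|_{L^1}+\|\nabla^2\psi\|_{L^1}\bigr)\le1+R.
\]
Therefore the regular values \(c\in[\min\psi+a,\max\psi-a]\) with \(J(c)\le J_0\)
form a set of measure at least \(a\).

Fix such a \(c\). Each of \(\{\psi>c\}\) and \(\{\psi<c\}\) contains a ball of radius
\(\delta\). Every ball of radius \(\delta\) meets the images of both sets under
\(X\), and so it meets \(X(\Gamma_c)\). Consequently every value of \(\psi'\) lies
within \(\varpi(\delta)\) of \(\psi'(X(\Gamma_c))=\phi(\Gamma_c)\). This last set is
a union of at most \(J_0\) intervals, of total length at most
\(\int_{\Gamma_c}|\partial_s\phi|\,ds\), where \(s\) is arclength. Hence
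\[
  4a\le\osc\psi'\le\int_{\Gamma_c}|\partial_s\phi|\,ds+2J_0\varpi(\delta),
\]
and the line integral is at least \(2a\). By the coarea formula,
\[
  \int_{\T^2}|\nabla^\perp\psi\cdot\nabla\phi|\,dx
  =\int\!\!\int_{\Gamma_c}|\partial_s\phi|\,ds\,dc\ge2a^2.\qedhere
\]
\end{proof}

\begin{theorem}[Kernel-freeness, \(d=2\)]\label{thm:2d}
Let \(d=2\) and assume \textup{(M)} and \textup{(N)}. Almost surely, the only
\(e\in V\) with \(e\cdot\nabla\Theta\in L^2\) is \(e=0\).
\end{theorem}

\begin{proof}
Let \(\Omega_R\) be the event that \(|e\cdot\nabla\Theta|\le R\) for some
\(e\in E_R\). By weak compactness, this is a closed condition on
\(\Theta\in H^{-1}\). It suffices to prove \(\PP(\Omega_R)=0\) for every integer
\(R\).

Suppose not. By Poincar\'e recurrence, there is \(\omega\in\Omega_R\) with
\(\tau_j\omega\in\Omega_R\) for infinitely many \(j\ge1\), and for which (M),
\eqref{eq:invariance}, and Proposition~\ref{prop:rank} hold. Take \(\delta\) from
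Lemma~\ref{lem:transversal}. Let \(\eta,\eta'\) be translates of one nonnegative bump
of integral one, supported in balls of radius \(\delta\). By (M),
\[
  \int(\eta\circ X_j^{-1})\,\eta'\,dx
  \ge(2\pi)^{-2}-C_\delta D_0(\omega)e^{-\gamma j}.
\]
So \(X_j\) satisfies the hypothesis of that lemma for all large \(j\).

Choose such a \(j\) with \(\tau_j\omega\in\Omega_R\), and choose
\(e\in E_R\cap\K(\omega)\) and \(e'\in E_R\cap\K(\tau_j\omega)\). By
\eqref{eq:invariance}, \(X_j^*e'\in\K(\omega)\). Proposition~\ref{prop:rank} gives
\(\det(e,X_j^*e')=0\) almost everywhere, contradicting
Lemma~\ref{lem:transversal}.
\end{proof}

\section{Kernel-freeness in three dimensions}\label{sec:3d}

In this section \(d=3\) and \(u\) is the stochastic flow. There is no stream
function, but the elements of \(\K\) are continuous. Let
\(\F_0=\sigma(u(s):s\le0)\), completed. Then \(\Theta\) is \(\F_0\)-measurable. We
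shall twice use that an \(\F_0\)-measurable random element of a Polish space can be
approximated in probability by functions of \(u|_{[-s,0]}\) with \(s<\infty\).

\subsection{Invariant closed sets}

\begin{lemma}\label{lem:minimal}
Let \(Z(\omega)\) be an \(\F_0\)-measurable random closed proper subset of \(\T^3\),
with \(Z(\tau_t\omega)=X_t(Z(\omega))\) for \(t\ge0\). Then \(Z=\emptyset\) almost
surely.
\end{lemma}

\begin{proof}
Otherwise \(Z\ne\emptyset\) almost surely, by ergodicity. Select an
\(\F_0\)-measurable point \(x_0\in Z\). Then \(x_t:=X_t(x_0)\in Z(\tau_t\omega)\).

Since \(Z\) is closed and proper, there is a closed ball \(B\) for which the event
\(F=\{Z\cap B=\emptyset\}\) has probability \(p>0\). Choose \(\varepsilon>0\) with
\((p-\varepsilon)\Leb(B)>\varepsilon\), and an event \(F'\) depending only on
\(u|_{[-s,0]}\) with \(\PP(F\triangle F')\le\varepsilon\). The conditions
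\(\tau_t\omega\in F\) and \(x_t\in B\) are incompatible, so
\[
  \PP(\tau_t\omega\in F',\ x_t\in B)\le\varepsilon.
\]
For \(t\ge s\), the Markov property expresses this probability as the mean of a fixed
bounded function of \((u(t-s),x_{t-s})\). By (S2), it converges to its value for the
initial law \(\pi\otimes\Leb\). For that law, incompressibility makes \(x_t\) uniform
and independent of the velocity path. The limit is therefore
\(\PP(F')\Leb(B)>\varepsilon\), a contradiction.
\end{proof}

\subsection{Linked line fields}

Let \(\mathcal L=C(\T^3;\R P^2)\) be the space of continuous line fields. The distance
between two fields is the largest angle between them. A diffeomorphism \(Y\) acts by
\[
  (Y_*\ell)(Y(x))=M_Y(x)\ell(x),
\]
where either \(M_Y=DY\) throughout (the vector action) or \(M_Y=(DY)^{-\top}\)
throughout (the covector action). The action is continuous in
\((Y,\ell)\in C^1\times\mathcal L\).

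Call \(\ell,\ell'\in\mathcal L\) \emph{linked} if, along some path in \(\T^3\), they
have continuous unit sections \(\xi,\xi'\) with \(\xi=\xi'\) at one end and
\(\xi=-\xi'\) at the other. Linked fields are orthogonal somewhere, so their distance
is \(\pi/2\). They remain linked when the same diffeomorphism acts on both.

\begin{lemma}\label{lem:link}
For each \(\ell\in\mathcal L\) there is a smooth path \(w:[0,1]\to\HH\), vanishing at
both ends, whose time-one flow map \(Y\) has the following property. There are open
neighborhoods \(\OO\) of \(\ell\) and \(\OO'\) of \(Y_*\ell\) such that every pair in
\(\OO\times\OO'\) is linked.
\end{lemma}

\begin{proof}
Choose local Cartesian coordinates in which \(\ell(0)\) is spanned by
\(\hat z=(0,0,1)\). Near the origin, let \(Y_0\) be the time-one map of the
solenoidal field
\[
  (x_1x_3,\ x_2x_3,\ -x_3^2)
  \qquad\text{or}\qquad
  \bigl(0,\ 0,\ -\tfrac12(x_1^2+x_2^2)\bigr),
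\]
for the vector and covector actions respectively. In both cases
\(M_{Y_0}\hat z=(x_1,x_2,1)\) on the plane \(x_3=0\). Let \(\varrho\) be the rotation
by \(\pi\) about the first axis. Then \(M_{\varrho Y_0}\hat z=(x_1,-x_2,-1)\) on that
plane.

Cut off vector potentials of the fields generating \(Y_0\) and \(\varrho\), and run
the resulting flows one after another. This gives a smooth solenoidal isotopy,
supported in the unit ball, whose final map \(Y_1\) is a translate of \(Y_0\) near
one point and a translate of \(\varrho Y_0\) near another.

Let \(b\) be the pushforward of the constant field \(\hat z\) by \(Y_1\), and define
the slope of a vector by \(\operatorname{sl}(\xi)=(\xi_1,\xi_2)/\xi_3\). We have found
two embedded closed discs \(\Delta_\pm\) such that \(\pm b_3>0\) on \(\Delta_\pm\).
On \(\partial\Delta_\pm\), the map \(\operatorname{sl}(b)\) does not vanish and has
nonzero winding number.

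Suppose that continuous unit fields \(\xi,\xi'\) on the ball are uniformly close to
\(\hat z\) and \(b/|b|\). Then \(\operatorname{sl}(\xi')-\operatorname{sl}(\xi)\) has
the same winding numbers, so it vanishes somewhere in each disc. At these zeros,
\(\xi'=\xi\) in \(\Delta_+\) and \(\xi'=-\xi\) in \(\Delta_-\). The corresponding
line fields are linked.

Finally, put \(Y(x)=\varepsilon Y_1(x/\varepsilon)\). As \(\varepsilon\to0\), the
rescaled restrictions of \(\ell\) and \(Y_*\ell\) to \(B_\varepsilon(0)\) converge
uniformly to the lines spanned by \(\hat z\) and \(b\). For small \(\varepsilon\), the
preceding paragraph applies to them and to all nearby line fields. Solenoidal fields
supported in a small ball have mean zero, so the generating path lies in \(\HH\). A
time change makes it vanish at both ends.
\end{proof}

\begin{proposition}\label{prop:no-line-field}
For either action, there is no \(\F_0\)-measurable \(L:\Omega\to\mathcal L\) with
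\(L(\tau_t\omega)=(X_t)_*L(\omega)\) almost surely for all \(t\ge0\).
\end{proposition}

\begin{proof}
Suppose that \(L\) exists. Sample \(u(0)\) from \(\pi\). Given \(u(0)\), sample two
pasts and one future independently. By the Markov property, this gives two paths
\(\omega,\omega'\), each with law \(\PP\), that agree on \([0,\infty)\).

\emph{Step 1: the two line fields are not linked.}
Given \(\varepsilon>0\), choose a function \(L^\varepsilon\) of \(u|_{[-s,0]}\) with
\(\PP(\operatorname{dist}(L,L^\varepsilon)\ge\pi/4)\le\varepsilon\). Then
\(L^\varepsilon(\tau_s\omega)=L^\varepsilon(\tau_s\omega')\). So
\(L(\tau_s\omega)\) and \(L(\tau_s\omega')\) are at distance less than \(\pi/2\)
outside an event of probability at most \(2\varepsilon\). They are the images of
\(L(\omega)\) and \(L(\omega')\) under the same map \(X_s\). Hence, almost surely,
\(L(\omega)\) and \(L(\omega')\) are not linked.

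\emph{Step 2: two points of the support.}
Let \(\Sigma\subset\HH\times\mathcal L\) be the support of the law of \((u(0),L)\).
Let \(w\in C([0,1];\HH)\) have time-one flow map \(Y\). By (S4), the Markov property,
and stationarity,
\[
  (w(0),\ell)\in\Sigma\quad\Longrightarrow\quad(w(1),Y_*\ell)\in\Sigma.
\]
Steering any point of \(\Sigma\) to zero velocity gives a point
\((0,\ell)\in\Sigma\). Take \(Y,\OO,\OO'\) from Lemma~\ref{lem:link}. Then
\((0,Y_*\ell)\in\Sigma\) as well.

\emph{Step 3: linking has positive probability.}
Choose \(\varepsilon>0\) and neighborhoods \(\OO_1\ni\ell\) and
\(\OO_1'\ni Y_*\ell\) with the following property. Any flow of duration at most one,
whose velocity has \(\HH\)-norm below \(\varepsilon\), maps \(\OO_1\) into \(\OO\)
and \(\OO_1'\) into \(\OO'\). By path continuity, (S4), and (S3), there are
\(t\in(0,1]\) and a neighborhood \(\mathcal U\) of \(0\) in \(\HH\) such that, for
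\(w\in\mathcal U\) and Borel sets \(\Gamma\subset\HH\),
\[
  \PP_w\Bigl(\sup_{[0,t]}\|u\|_\HH<\varepsilon\Bigr)>\frac78,
  \qquad
  |p_t(w,\Gamma)-p_t(0,\Gamma)|<\frac18.
\]
The event \(F=\{u(0)\in\mathcal U,\ L\in\OO_1\}\) has positive probability by
Step~2, and
\[
  \PP\bigl(u(t)\in\Gamma,\ L(\tau_t\omega)\in\OO\bigm|F\bigr)
  \ge p_t(0,\Gamma)-\frac14.
\]
By stationarity, the measure
\(\mathfrak m(\Gamma)=\PP(u(0)\in\Gamma,\ L\in\OO)\) is positive whenever
\(p_t(0,\Gamma)>1/4\). The same holds for the measure \(\mathfrak m'\) defined with
\(\OO'\). Since \(p_t(0,\Gamma)\) and \(p_t(0,\Gamma^c)\) cannot both be at most
\(1/4\), these two measures are not mutually singular. Therefore
\[
  \PP\bigl(L(\omega)\in\OO,\ L(\omega')\in\OO'\bigr)
  =\int_\HH\frac{d\mathfrak m}{d\pi}\,\frac{d\mathfrak m'}{d\pi}\,d\pi>0,
\]
which contradicts Step~1.
\end{proof}

\subsection{The kernel-freeness theorem}

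\begin{theorem}[Kernel-freeness, \(d=3\)]\label{thm:3d}
Let \(u\) be the three-dimensional stochastic flow and let \(S\ne0\). Almost surely,
the only solenoidal \(e\in W^{1,4}\) with \(e\cdot\nabla\Theta\in L^2\) is \(e=0\).
\end{theorem}

\begin{proof}
The space \(\K(\omega)\) is the union over \(j\ge1\) of the sets
\[
  \{e\in\mathcal W:\ \|e\|_{W^{1,4}}\le j,\ |e\cdot\nabla\Theta|\le j\}.
\]
Each is a nonempty subset of a fixed compact set in \(C^0\), and has closed graph as
a function of \(\Theta\in H^{-1}\). By measurable selection, there are countably many
\(\F_0\)-measurable fields in \(\K(\omega)\) that are \(C^0\)-dense in it. All the
objects below are consequently \(\F_0\)-measurable.

Put
\[
  \mathcal D(\omega,x)=\{e(x):e\in\K(\omega)\}\subset\R^3,
  \qquad q=\max_x\dim\mathcal D(\omega,x).
\]
By \eqref{eq:invariance},
\(\mathcal D(\tau_t\omega,X_t(x))=DX_t(x)\mathcal D(\omega,x)\). So \(q\) is almost
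surely constant. Continuous fields that are independent at a point are independent
nearby. Hence Proposition~\ref{prop:rank} gives \(q\le2\), and
\(Z=\{x:\dim\mathcal D(\omega,x)<q\}\) is closed. The set \(Z\) is proper and
invariant, so it is empty by Lemma~\ref{lem:minimal}.

Thus \(\mathcal D\) is a continuous field of \(q\)-planes. If \(q=1\), then
\(L=\mathcal D\) contradicts Proposition~\ref{prop:no-line-field} for the vector
action. If \(q=2\), then \(L=\mathcal D^\perp\) contradicts it for the covector
action. Hence \(q=0\).
\end{proof}

\section{Synchronization from exact tracer observations}\label{sec:exact}

\subsection{Compact observability}

For fixed \(R\), define
\[
  \Phi_n(\Xi):=\min_{e\in E_R}|P_n(e\cdot\nabla\Xi)|.
\]
This quantity is nondecreasing in \(n\). By \eqref{eq:Pn}, it is Lipschitz in
\(\Xi\in H^{-1}\).

\begin{proposition}[Observability, uniformly in the diffusivity]\label{prop:obs}
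Let \((u,S)\) be admissible. For every \(R\ge1\) and \(\varepsilon>0\) there are
\(n\), \(c>0\), and \(\kappa_0\in(0,\kappa_1]\) such that the event
\[
  G_\kappa:=\{\Phi_n(\Theta^\kappa)\ge2c\}
\]
has probability at least \(1-\varepsilon\) for all \(\kappa\in[0,\kappa_0]\).
\end{proposition}

\begin{proof}
Suppose that \(\Phi_n(\Theta(\omega))=0\) for every \(n\). A weak limit of
minimizers is then an element \(e\in E_R\) with \(e\cdot\nabla\Theta(\omega)=0\). By
Theorem~\ref{thm:2d} or \ref{thm:3d}, this has probability zero. Hence
\(\PP(\Phi_n(\Theta)\ge3c)\ge1-\varepsilon/2\) for some \(n\) and \(c>0\). The claim
follows from Lemma~\ref{lem:stationary}(a).
\end{proof}

\subsection{Main convergence theorem}

\begin{theorem}[Synchronization from one tracer]\label{thm:exact}
Let \((u,S)\) be admissible; for instance, let \(u\) be the stochastic flow in
dimension two or three and let \(S\ne0\). For every \(\lambda>0\) there are
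\(\kappa_0,\mu_0>0\) with the following property. For each
\(\kappa\in[0,\kappa_0]\), almost surely, the solution of \eqref{eq:exact} satisfies
\begin{equation}\label{eq:sync}
  \limsup_{t\to\infty}\frac1t\log|v(t)-u(t)|\le-\lambda
\end{equation}
for all \(\mu\ge\mu_0\), all \(v_0\in H\), and all \(\theta_0\in C^1\).
\end{theorem}

\begin{proof}
Choose \(R\ge1\) with
\begin{equation}\label{eq:R}
  \nu R^2\ge4(\E\Lambda+\lambda+1).
\end{equation}
Take \(n,c,\kappa_0\) from Proposition~\ref{prop:obs} with \(\varepsilon=1/2\), and
put \(\mu_0=\nu R^2/c^2\).

By Lemma~\ref{lem:stationary}(b), there is a finite time \(t_1\) after which
\(\tau_t\omega\in G_\kappa\) implies \(\Phi_n(\theta(t))\ge c\). At such a time, each
\(e\in V\) satisfies either \(\|e\|_V\ge R|e|\) or
\(|P_n(e\cdot\nabla\theta)|\ge c|e|\). Thus, for \(t\ge t_1\) and \(\mu\ge\mu_0\),
\begin{equation}\label{eq:coercive}
  \nu\|e\|_V^2+\mu|P_n(e\cdot\nabla\theta(t))|^2
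  \ge\nu R^2\,\mathbf 1_{G_\kappa}(\tau_t\omega)\,|e|^2,
  \qquad e\in V.
\end{equation}
Inserting this into \eqref{eq:exact-error} gives
\[
  \frac12\frac{d}{dt}|e|^2
  \le(\Lambda-\nu R^2\mathbf 1_{G_\kappa})(\tau_t\omega)\,|e|^2.
\]
By Gronwall's lemma and Birkhoff's theorem, the left side of \eqref{eq:sync} is at
most \(\E\Lambda-\nu R^2/2\le-\lambda\).
\end{proof}

\begin{remark}[Mixing cannot be omitted]
Let \(d=2\) and \(u=(U(x_2),0)\), and let \(S\) and \(\theta_0\) depend only on
\(x_2\). Then \(\theta\) contains no information about \(U\). The field
\(e^{-\nu t}(\sin x_2,0)\) solves the error equation for every gain, so
\eqref{eq:sync} fails for \(\lambda>\nu\).
\end{remark}

\section{Coarse tracer observations}\label{sec:coarse}

\subsection{Synchronization from finitely many modes}

\begin{theorem}\label{thm:coarse}
Let \((u,S)\) be admissible and \(\lambda>0\). Let \(n,\kappa_0,\mu_0\) be as in the
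proof of Theorem~\ref{thm:exact}, and fix \(\mu\ge\mu_0\). There is a constant
\(C_*\) with the following property. If
\[
  0<\kappa\le\kappa_0\qquad\text{and}\qquad N\ge C_*\kappa^{-3/2},
\]
then, almost surely, every solution of \eqref{eq:coarse} satisfies
\[
  \limsup_{t\to\infty}\frac1t
  \log\bigl(|v(t)-u(t)|+|\vartheta(t)-\theta(t)|\bigr)\le-\lambda.
\]
\end{theorem}

\begin{proof}
Constants below may depend on \(n,\mu,S\), but not on \(\kappa\), \(N\), \(\omega\),
or the initial data. Nash's inequality and the maximum principle give
\[
  \|T^\kappa_{s,t}g\|_{L^\infty}\le Ce^{-\kappa(t-s)}\|g\|_{L^\infty}
\]
for mean-zero \(g\), uniformly in the solenoidal drift; see
\cite[Section~5]{CKRZ}. With Duhamel's formula and \eqref{eq:vartheta}, this yields
\begin{equation}\label{eq:apriori}
  \|\theta\|_{L^\infty}+|\zeta|\le C/\kappa
\end{equation}
for all large \(t\). We consider only times at which \eqref{eq:apriori} and
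\eqref{eq:coercive} hold.

Young's inequality in \eqref{eq:zeta} gives
\begin{equation}\label{eq:zeta2}
  \frac{d}{dt}|\zeta|^2+\kappa N^2|\zeta|^2\le C_1\kappa^{-3}|e|^2.
\end{equation}

Next, let \(w\in V\) and \(g\in L^2\). Since \(N\ge2n\), only the frequencies of
\(w\) above \(N/2\) contribute to \(P_n\nabla\cdot(w\,P_N^\perp g)\). Hence
\begin{equation}\label{eq:high}
  |P_n(w\cdot\nabla P_N^\perp g)|
  \le C|P_{N/2}^\perp w|\,|g|\le CN^{-1}|\nabla w|\,|g|.
\end{equation}
Put
\[
  y=P_n(e\cdot\nabla\theta),\qquad
  y_1=P_n\bigl((e+u)\cdot\nabla P_N^\perp\zeta\bigr),\qquad
  y_2=P_n(e\cdot\nabla P_N^\perp\theta).
\]
The inner product in \eqref{eq:coarse-error} is
\[
  (y+y_1,\,y-y_2)\ge\tfrac12|y|^2-\tfrac32\bigl(|y_1|^2+|y_2|^2\bigr).
\]
By \eqref{eq:high} and \eqref{eq:apriori},
\[
  |y_1|^2+|y_2|^2\le CN^{-2}\bigl(\kappa^{-2}\|e\|_V^2+\Lambda^2|\zeta|^2\bigr).
\]
Here and below, \(\Lambda\) and \(\mathbf 1_{G_\kappa}\) are evaluated at
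\(\tau_t\omega\). For large \(C_*\), half of the viscous term absorbs the
\(\|e\|_V^2\) contribution. Then \eqref{eq:coarse-error} and \eqref{eq:coercive} give
\begin{equation}\label{eq:e2}
  \frac{d}{dt}|e|^2
  \le(2\Lambda-\nu R^2\mathbf 1_{G_\kappa})|e|^2+C_2N^{-2}\Lambda^2|\zeta|^2.
\end{equation}

Set \(\mathcal E=|e|^2+C_1^{-1}\kappa^3|\zeta|^2\) and
\(\beta=C_1C_2\kappa^{-3}N^{-2}\). Enlarge \(C_*\) so that \(\kappa N^2\ge\nu R^2\)
and \(\beta\,\E\Lambda^2\le1\). Combining \eqref{eq:zeta2} and \eqref{eq:e2}, we
obtain
\[
  \frac{d\mathcal E}{dt}
  \le\bigl(2\Lambda+1+\beta\Lambda^2-\nu R^2\mathbf 1_{G_\kappa}\bigr)\mathcal E.
\]
By \eqref{eq:R}, the coefficient has mean at most
\(2\E\Lambda+2-\nu R^2/2\le-2\lambda\). Birkhoff's theorem completes the proof.
\end{proof}

\subsection{Recovery when the force is unknown}

Kernel-freeness concerns a single instant, so it also gives recovery without the
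momentum equation. In this subsection \(\theta(t)=\Theta^\kappa(\tau_t\omega)\) is the
stationary tracer, and \(t\) is fixed.

\begin{theorem}\label{thm:static}
Let \((u,S)\) be admissible.
\begin{enumerate}
\item[(a)] If \(\kappa=0\), then, almost surely, \((u(t),S)\) is the only pair
\((w,S')\in V\times L^2\) with \(\theta_t+w\cdot\nabla\theta=S'\) at time \(t\).
\item[(b)] For every \(\varepsilon\in(0,1)\) there are \(n,N,M\), and \(\kappa_0>0\)
with the following property. For each \(\kappa\in[0,\kappa_0]\), with probability at
least \(1-\varepsilon\), every minimizer \(u^\sharp\) of
\[
  w\longmapsto
  \bigl|P_n(\theta_t+w\cdot\nabla P_N\theta-\kappa\Delta\theta-S)(t)\bigr|
  \qquad\text{on }\{w\in V:\|w\|_V\le M\}
\]
satisfies \(|u^\sharp-u(t)|\le\varepsilon\).
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), \((w-u)\cdot\nabla\theta=S'-S\) lies in \(L^2\), so Theorem~\ref{thm:2d} or
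\ref{thm:3d} applies.

For (b), choose \(M\ge1\) with \(\PP(\|u(t)\|_V>M)\le\varepsilon/3\). Apply
Proposition~\ref{prop:obs} with \(R=2M/\varepsilon\) and with \(\varepsilon/3\) in
place of \(\varepsilon\). By Lemma~\ref{lem:stationary}(a), there is \(N\) such that,
for every \(\kappa\),
\[
  C_nM\|P_N^\perp\theta(t)\|_{H^{-1}}\le c\varepsilon
\]
with probability at least \(1-\varepsilon/3\). Here \(C_n\) is the constant of
\eqref{eq:Pn} for the norm of \(V\).

Work on the intersection of these three good events. The residual at \(w\) is
\[
  P_n\bigl((w-u)\cdot\nabla\theta\bigr)-P_n(w\cdot\nabla P_N^\perp\theta),
\]
and its second term has norm at most \(c\varepsilon\). Comparing \(u^\sharp\) with
\(u\) gives \(|P_n((u^\sharp-u)\cdot\nabla\theta)|\le2c\varepsilon\). If
\(|u^\sharp-u|>\varepsilon\), then \((u^\sharp-u)/|u^\sharp-u|\in E_R\), and the same
quantity would exceed \(2c\varepsilon\).
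\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Tracer data connect the two regimes of \cite{G}. Every smooth image is resonant,
while the zero-diffusivity stationary image is kernel-free. Nudging needs to observe
only the compact family of currents that viscosity does not control. On that family
the limit can be approximated uniformly, which is why the gain does not depend on
\(\kappa\).

Several questions remain. Our compactness arguments give no dependence of
\(\kappa_0\) and \(\mu_0\) on the Reynolds number. The resolution \(\kappa^{-3/2}\)
in Theorem~\ref{thm:coarse} is finer than the Batchelor wavenumber
\(\kappa^{-1/2}\), and we do not know the optimal exponent. Finally,
Theorem~\ref{thm:3d} uses the continuity of the currents. A version for \(H^1\)
currents is what one would need for regular mixing solutions of the
three-dimensional equations with ordinary viscosity.

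\appendix

\section{Verification of the hypotheses for the stochastic flow}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:stochastic}]
The shift is ergodic because the stationary measure is unique. The function
\(\Upsilon\) dominates \(\|w\|_\HH^2\), so \(\E\Lambda^2<\infty\). Integrating (S1)
against \(\pi\) gives (M).

For (N), we use Gordin's martingale decomposition. Set
\[
  h(w,x)=\int_0^\infty\E_wS(X_t(x))\,dt.
\]
Since \(S\) is bounded, (S2) shows that the integrand has \(L^2(\T^d)\) norm at most
\(Ce^{-\gamma't/2}\Upsilon(w)^{1/2}\). It is also continuous in \(w\), with values in
\(L^2(\T^d)\). Hence \(w\mapsto h(w,\cdot)\) is continuous into \(L^2(\T^d)\), and
\(h\in L^2(\pi\otimes\Leb)\).

By the Markov property,
\[
  \mathcal M_j:=h(u(j),X_j(x))-h(u(0),x)+I_j
\]
is a square-integrable martingale under \(\PP\otimes\Leb\). Its increments are
stationary, and they are ergodic by (S2). The martingale central limit theorem
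\cite{Bi} shows that \(\mathcal M_j/\sqrt j\) converges in law to a centered Gaussian
whose variance is the second moment of \(\mathcal M_1\).

Suppose that \((I_j)\) is bounded in probability. Then so is \((\mathcal M_j)\), and
therefore \(\mathcal M_1=0\) almost surely. As an element of \(L^2(\T^d)\),
\(\mathcal M_1\) is a continuous function of the path
\(u|_{[0,1]}\in C([0,1];\HH)\). By (S4) and stationarity, \(\pi\) has full support,
and so does the law of this path. Thus \(\mathcal M_1\) vanishes for every path. For
the zero path, \(X_t\) is the identity and \(\mathcal M_1=S\). Hence \(S=0\).
\end{proof}

\end{document}
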